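# When does coding beat routing in a packet erasure network?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikaliotis, Dimakis, Ho and Effros showed that network coding can deliver $n$ packets $\Omega(\sqrt n)$ slots sooner than routing along predetermined paths, when the minimum cut is unique. For every network we find the limit law of the coding delay, and the exact $\sqrt n$ term of the mean delay for both coding and optimal adaptive routing. We characterize the networks in which coding gains $\Theta(\sqrt n)$ slots over static routing, and those in which it does so over adaptive routing. In all other networks the respective gain is $O(\log n)$. In some networks, including one with six nodes, coding gains $\Theta(\sqrt n)$ over every uncoded protocol, even one with global feedback, packet duplication, and foresight of 99% of the transmission time.

## 1. Introduction

### Model

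We use the model of [1]. The network is a fixed finite directed multigraph $(V,E)$, possibly with cycles, with source $s$ and destination $d$. Discarding useless parts, we assume that every vertex lies on an $s$–$d$ walk and that no edge is a loop, enters $s$, or leaves $d$.

Edge $e$ goes from $e^-$ to $e^+$ and can carry one packet in slot $\tau$ if $Z_e(\tau)=1$. The $Z_e(\tau)$ are independent Bernoulli variables with means $c_e\in(0,1)$. A received packet can be sent on from the next slot, and buffers are unlimited.

A *cut* is a vertex set $S$ containing $s$ but not $d$. The edges leaving it form $\delta S$, and its capacity is $\sum_{e\in\delta S}c_e$. Let $C$ be the minimum capacity. Implicit constants depend on the network, and $n$ is large.

Let $R(t)$ be the maximum number of time-respecting $s$–$d$ paths in slots $1,\dots,t$ that use disjoint sets of successful pairs $(e,\tau)$. As in [1], the field is large enough for rank deficiency to be neglected. Random linear coding then finishes at time
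$$T_n=\min\{t:R(t)\ge n\}.$$

We compare coding with three classes of protocols. Each may be run by a randomized central controller that knows all past link states.

- **Uncoded (un):** any store-and-forward protocol, with packet copying allowed.
- **Adaptive routing (ad):** there is only one copy of each packet.
- **Static routing (st):** in addition, each packet's path is fixed in advance. This includes the routing strategy of [1].

Every such protocol has completion time $T\ge T_n$ in every realization, because distinct delivered packets trace disjoint time-respecting paths. Let $t_n^{\rm un}\le t_n^{\rm ad}\le t_n^{\rm st}$ be the infima of $\mathbb ET$ over the three classes. The *advantage* of coding is
$$A_n^\bullet=t_n^\bullet-\mathbb ET_n.$$

### Previous results

To my knowledge, the best results for general networks are those of [1]:

- $\mathbb ET_n=n/C+O(\sqrt n)$, and the error is $O(1)$ if the minimum cut is unique.
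- Static routing with a proportional split takes expected time $n/C+\Omega(\sqrt n)$. The proof needs a minimum cut with at least two edges.
- $|T_n-\mathbb ET_n|\le n^{1/2+\epsilon}/C$ with probability $1-O(1/n)$.

With several minimum cuts, both delay terms can have order $\sqrt n$, and these bounds show no advantage. They also say nothing about adaptive routing or copying.

For line networks, the limit law is Brownian last-passage percolation (Glynn and Whitt [2]). Its value is distributed as the largest eigenvalue of a GUE matrix [3, 4].

### New results

Call an edge *critical* if it leaves some minimum cut, and let $E_*$ be the set of critical edges. Write $u\preceq v$ if every minimum cut containing $v$ contains $u$. This is the preorder of Picard and Queyranne [5].

Let $P$ be the poset of those equivalence classes $[v]$ that contain an endpoint of a critical edge. Its least and greatest elements are $\hat0=[s]$ and $\hat1=[d]$. Let $\Pi$ be the set of order-preserving maps $\theta:P\to[0,1]$ with $\theta(\hat0)=0$ and $\theta(\hat1)=1$.

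With independent standard Brownian motions $B_e$ and $\sigma_e^2=c_e(1-c_e)$, put
$$\Gamma=\max_{\theta\in\Pi}\sum_{e\in E_*}\sigma_e\big(B_e(\theta[e^+])-B_e(\theta[e^-])\big),\qquad \gamma=\mathbb E\Gamma .$$
The Wasserstein distance $W_1$ is the least expected absolute difference over all couplings.

**Theorem 1 (coding).** In every network,
$$W_1\Big(T_n,\ \frac nC+\frac{\Gamma\sqrt n}{C^{3/2}}\Big)=O(\log n).$$
In particular, $\mathbb ET_n=n/C+\gamma C^{-3/2}\sqrt n+O(\log n)$. We have $\gamma>0$ if two minimum cuts have different edge sets, and $\gamma=0$ otherwise.

A *$k$-fork* is an element $v\ne\hat0$ of $P$ together with $k$ pairwise incomparable elements above it.

**Theorem 2 (the advantage of coding).**

(a) If some minimum cut has at least two edges, then $A_n^{\rm st}=\Theta(\sqrt n)$. Otherwise $A_n^{\rm st}=O(\log n)$.

(b) If $P$ has a 2-fork, then $A_n^{\rm ad}=\Theta(\sqrt n)$. Otherwise $A_n^{\rm ad}=O(\log n)$.

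(c) If $P$ has a 3-fork, then $A_n^{\rm un}=\Theta(\sqrt n)$.

For each fixed $\alpha<1$, the lower bounds in (b) and (c) still hold if the controller sees all link states $\alpha n/C$ slots ahead.

With unlimited foresight, adaptive routing finishes exactly at $T_n$. For an example of (c), take an edge $s\to v$ with $c_e=3/4$ and three paths $v\to a_i\to d$ whose edges have $c_e=1/4$. In contrast, the single-bottleneck and parallel-path networks of [1] have no 2-fork. There, adaptivity reduces the advantage to $O(\log n)$.

**Theorem 3 (adaptive routing).** In every network,
$$t_n^{\rm ad}=n/C+\gamma^{\rm ad}C^{-3/2}\sqrt n+o(\sqrt n).$$
The constant satisfies $\gamma^{\rm ad}=\gamma_m+O(m^{-1/4})$, where $\gamma_m$ is the value of the $m$-stage Gaussian linear program defined in Section 5.2.

Thus $A_n^{\rm ad}/\sqrt n\to(\gamma^{\rm ad}-\gamma)C^{-3/2}$, and this limit is positive exactly when $P$ has a 2-fork. Section 7 gives the exact static constant for parallel paths.

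I do not determine $A_n^{\rm un}$ when there is a 2-fork but no 3-fork. I also do not claim that the logarithmic terms are sharp. For a unique minimum cut, [1] has the better error $O(1)$ for $\mathbb ET_n$.

**Sources of ideas.** Strong approximation was used for tandem queues in [2]. Reducing network control to a problem on bottleneck cuts, and implementing its solution with logarithmic safety stocks, are ideas from heavy-traffic theory [6, 7]. Lower bounds based on a decision that later fluctuations make wrong are familiar in online allocation; see [8] for a recent square-root lower bound of this type.

## 2. Preliminaries

### Minimum cuts

Fix a maximum flow $f$ for the capacities $c_e$, chosen in the relative interior of the polytope of maximum flows. Call $e$ *free* if $0<f_e<c_e$. On an edge that is not free, all maximum flows agree. A *flow path* is a simple $s$–$d$ path on which $f>0$.

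The residual graph has an arc $e^-\to e^+$ if $f_e<c_e$, and an arc $e^+\to e^-$ if $f_e>0$. A cut is minimum exactly when no residual arc leaves it. Hence residual arcs go weakly downward in $\preceq$, and the minimum cuts are exactly the cuts that are down-sets. The two ends of a free edge are equivalent.

**Lemma 1.**

1. An edge is critical exactly when $f_e=c_e$. Every critical edge lies on a flow path and has $e^-\prec e^+$.
2. If $u\preceq v$ and both lie on flow paths, there is a residual path from $v$ to $u$. If $u$ and $v$ are equivalent, this path uses only free edges.
3. The critical edges form a connected graph on $P$.

*Proof.* An edge that is not free lies on no residual cycle, since pushing flow around a simple such cycle would change $f_e$.

Critical edges are saturated. Conversely, suppose $f_e=c_e$. Then $e$ stays saturated when flow cycles are cancelled, so it lies on a flow path. The set residually reachable from $e^-$ therefore contains $s$. It does not contain $e^+$, because $e$ is on no residual cycle. It does not contain $d$, because $d$ reaches $e^+$. So it is a minimum cut, and $e$ leaves it. Together with the arc $e^+\to e^-$, this proves (1).

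For (2), the set reachable from $v$ contains $s$. If it contains $d$, then it contains $u$. Otherwise it is a minimum cut containing $v$, and again it contains $u$. If $u$ and $v$ are equivalent, there is also a path back. Every arc of the path then lies on a residual cycle, so its edge is free.

For (3), every class of $P$ meets a flow path, and a flow path changes class only at critical edges. ∎

Let $\mathcal U$ be the family of up-sets of $P$ that contain $\hat1$ but not $\hat0$. Let $\partial U$ be the set of critical edges entering $U$. For a minimum cut $S$, the classes of $P$ outside $S$ form a set $U\in\mathcal U$ with $\partial U=\delta S$. Conversely, each $U$ arises in this way from the down-closure of $P\setminus U$ in $V$. Both maps reverse inclusion.

For $h\in\mathbb R^{E_*}$, let $(\operatorname{div}h)_a$ be inflow minus outflow at $a\in P$. Write $x(U)=\sum_{a\in U}x_a$. No critical edge leaves an up-set, so
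$$\sum_{e\in\partial U}h_e=(\operatorname{div}h)(U).\tag{1}$$
By Lemma 1(3), every zero-sum vector on $P$ is a divergence. Distinct sets $U$ therefore have distinct $\partial U$. All these edge sets have capacity $C$, so none contains another.

### A good event

Let $N_e(\tau)=\sum_{j\le\tau}Z_e(j)$ and $Y_e(\tau)=N_e(\tau)-c_e\tau$, interpolated linearly. Put
$$H=\lceil 2n/C\rceil,\qquad \omega(L)=2\sqrt{L\log n}+2.$$
Let $\mathcal G$ be the event that every $Y_e$ changes by at most $\omega(L)$ over every subinterval of $[0,H]$ of length $L$, for all $L$. Hoeffding's inequality and a union bound over integer intervals give $\mathbb P(\mathcal G^c)=O(n^{-6})$. For fixed $K,\epsilon>0$ we have
$$K\omega(L)\le\epsilon L+O(\log n).\tag{2}$$

## 3. Proof of Theorem 1

For continuous $y=(y_e)_{e\in E_*}$ define
$$M_t(y)=\min_{\theta\in\Pi}\sum_{e\in E_*}\big(y_e(t\theta[e^+])-y_e(t\theta[e^-])\big).$$
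This functional is $2|E|$-Lipschitz in the uniform norm. For piecewise linear $y$, setting $U_\tau=\{a:t\theta(a)>\tau\}$ gives
$$M_t(y)=\min\int_0^t\sum_{e\in\partial U_\tau}\dot y_e(\tau)\,d\tau,\tag{3}$$
where the minimum is over nonincreasing paths $\tau\mapsto U_\tau\in\mathcal U$.

**Lemma 2.** For all $U_1\supseteq\dots\supseteq U_t$ in $\mathcal U$,
$$R(t)\le\sum_{\tau=1}^t\sum_{e\in\partial U_\tau}Z_e(\tau).\tag{4}$$
On $\mathcal G$ we have $R(t)=Ct+M_t(Y)+O(\log n)$, uniformly over integers $t\le H$.

*Proof.* Apply the max-flow min-cut theorem to the time-expanded graph, whose storage arcs have infinite capacity. It shows that $R(t)$ is the minimum, over cuts $S_0\subseteq\dots\subseteq S_t$, of
$$\sum_{\tau,e}Z_e(\tau)\,\mathbf 1\{e^-\in S_{\tau-1},\ e^+\notin S_\tau\}.$$
Replacing $S_{\tau-1}$ by $S_\tau$ in the indicator adds between $0$ and $|E|$ to this sum. This proves (4).

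The sequence $(S_\tau)$ has at most $|V|$ constant runs. Replace each run of a non-minimum cut by the last minimum cut preceding it, or by the least minimum cut $[s]$ if there is none. The sequence stays nested.

Every non-minimum cut has capacity at least $C+\epsilon_0$ for a fixed $\epsilon_0>0$. On $\mathcal G$, replacing a run of length $L$ therefore adds at most $-\epsilon_0L+2|E|\omega(L)\le O(\log n)$. Hence the minimum of the right side of (4) is $R(t)+O(\log n)$.

By (3), that minimum is also $Ct+M_t(Y)+O(1)$, since rounding the switching times changes the cost by $O(1)$. ∎

The Komlós–Major–Tusnády theorem [9] couples a centered random walk with bounded i.i.d. steps to a Brownian motion of the same variance. Their distance on $[0,H]$ exceeds $K\log H+x$ with probability at most $K'e^{-\lambda x}$, for constants $K,K',\lambda>0$.

Apply it independently to each critical edge, coupling $Y_e$ with $-\sigma_eB_e$. By Brownian scaling, $M_t(-\sigma B)$ has the law of $-\sqrt t\,\Gamma$.

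For $y>0$, let $\phi(y)$ be the unique positive solution $t$ of $Ct-\sqrt t\,\Gamma=y$. Then $Ct-\sqrt t\,\Gamma<y$ exactly when $t<\phi(y)$. Also, $T_n>t$ exactly when $R(t)<n$. So for some $\ell=O(\log n)$ and all integers $t\le H$,
$$\mathbb P(\phi(n-\ell)>t)-O(n^{-6})\le\mathbb P(T_n>t)\le\mathbb P(\phi(n+\ell)>t)+O(n^{-6}).\tag{5}$$
The quadratic formula gives $|\sqrt{\phi(y)}-\sqrt{y/C}|\le|\Gamma|/C$. Substituting this into the defining equation gives
$$\big|\phi(y)-y/C-\Gamma C^{-3/2}\sqrt y\big|\le\Gamma^2/C^2.\tag{6}$$

Times beyond $H$ are negligible. The variable $\Gamma$ has Gaussian tails, so $\sum_{t>H}\mathbb P(\phi(n)>t)=o(1)$. On $\mathcal G$ we have $T_n\le H$. Sending packets one at a time along a fixed path shows that $\mathbb ET_n^2=O(n^2)$. By Cauchy–Schwarz, $\sum_{t>H}\mathbb P(T_n>t)=o(1)$.

Now (5) and (6) give
$$
\begin{aligned}
W_1(T_n,\lceil\phi(n)\rceil)&=\sum_{t\ge0}\big|\mathbb P(T_n>t)-\mathbb P(\phi(n)>t)\big|\\
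&\le\mathbb E\phi(n+\ell)-\mathbb E\phi(n-\ell)+O(1)=O(\log n).
\end{aligned}
$$
One more use of (6) proves the estimate in Theorem 1.

Finally, taking $\theta=\mathbf 1_U$ shows that $\Gamma\ge\sum_{e\in\partial U}\sigma_eB_e(1)$ for each $U\in\mathcal U$. Two different edge sets give two centered variables that are not almost surely equal, and their maximum has positive mean. If there is only one edge set, then $P=\{\hat0,\hat1\}$ and $\Gamma$ is a centered Gaussian. ∎

## 4. The lower bounds in Theorem 2

In this section $t=n/C$. Since $T\ge T_n$ always, it suffices to show that $T-T_n=\Omega(\sqrt t)$ with probability bounded away from zero, uniformly over protocols. We fix a small $\eta>0$ and then take $n$ large. Constants in $O(\eta)$ do not depend on $\eta$.

A *scenario* is a continuous piecewise linear map $g:[0,1]\to\mathbb R^{E_*}$ with $g(0)=0$. Say that $Y$ *follows* $g$ if $\mathcal G$ holds and
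$$|Y_e(\tau)-\sqrt t\,g_e(\tau/t)|\le\eta\sqrt t\qquad(e\in E_*,\ 0\le\tau\le t).\tag{7}$$
By Donsker's theorem and the full support of Wiener measure, this event has probability bounded away from zero.

If $Y$ follows $g$ and $M_1(g)\ge\beta\ge1$, then
$$T_n\le t-(\beta-O(\eta))\sqrt t/C.\tag{8}$$
Indeed, $M_t(Y)\ge(\beta-O(\eta))\sqrt t$. Extending a path in (3) by a constant gives $M_\tau(Y)\ge M_t(Y)-|E|\omega(t-\tau)$ for $\tau\le t$. Lemma 2 then gives $R(\tau)\ge n$ at $\tau=\lfloor t-(\beta-K\eta)\sqrt t/C\rfloor$, for a large enough constant $K$.

### Static routing

Condition on the chosen paths, and take a minimum cut with at least two edges. Some edge $e$ of this cut must carry at least $nc_e/C=c_et$ packets. Since $c_e<C$, every minimum cut has an edge other than $e$.

Let $g_e=0$, and let $g_{e'}(u)=u$ for every other critical edge. Then $M_1(g)\ge1$ by (3). If $Y$ follows $g$, the requirement $N_e(T)\ge c_et$ forces $T\ge t-\eta\sqrt t/c_e$. Comparing with (8) proves the lower bound in (a).

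### Adaptive routing and copying

Let $v\prec a_1,\dots,a_k$ be a fork, with $k=2$ for (b) and $k=3$ for (c). We first create a surplus at each $a_i$ and then a shortage at $v$. After this, coding is ready for any later bottleneck, whereas every uncoded placement of packets is unready for at least one.

For $J\subseteq\{1,\dots,k\}$ put
$$W_J=\{z\in V:\ z\not\preceq a_i\text{ for all }i\}\ \cup\ \bigcup_{i\in J}a_i,\qquad \beta_J=\min(k,|J|+1).$$
Because the $a_i$ are pairwise incomparable, $W_J$ is an up-set containing $d$ but not $s$. Its complement is therefore a minimum cut. Let $U_J\in\mathcal U$ be the corresponding up-set of $P$.

Choose $\kappa>0$ with $3\kappa+\alpha<1$. The scenario $g^J$ is constant on $[2\kappa,1-\kappa]$. In each of three phases it changes linearly by a vector $h$, as follows. The last column is the cost in (3) of staying at $U$ throughout the phase.

| Phase | Increment $h$ | Cost of $U$ |
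|---|---|---|
| 1: $[0,\kappa]$ | $\operatorname{div}h=\sum_i(\mathbf 1_{a_i}-\mathbf 1_{\hat0})$ | number of $a_i$ in $U$ |
| 2: $[\kappa,2\kappa]$ | $\operatorname{div}h=\mathbf 1_{\hat1}-\mathbf 1_v$ | $\mathbf 1\{v\notin U\}$ |
| 3: $[1-\kappa,1]$ | $h_e=k\,\mathbf 1\{e\notin\partial U_J\}$ | $0$ if $U=U_J$, otherwise at least $k$ |

The first two increments are chosen independently of $J$.

**Coding does well in every scenario.** We claim that $M_1(g^J)\ge\beta_J$. All costs are nonnegative. Consider a nonincreasing path in $\mathcal U$.

- If it contains $v$ at some time in phase 2, it contains every $a_i$ throughout phase 1 and costs at least $k$.
- If it never equals $U_J$ in phase 3, it costs at least $k$.
- Otherwise it contains $U_J$ throughout phase 1 and omits $v$ throughout phase 2. It then costs at least $|J|+1$.

This proves the claim.

**The protocol is unready for some scenario.** Put $t_0=\lceil2\kappa t\rceil$ and $t_1=\lfloor(1-\kappa)t\rfloor$. Let $\mathcal A$ be the event that (7) holds for $g^J$ up to time $t_1$, with $\eta/2$ in place of $\eta$. This event does not depend on $J$.

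Write the number of distinct packets held in $W_J$ at time $t_0$ as $Ct_0+\rho_J\sqrt t$. Each of these packets has crossed both $\partial U_J$ and $\partial(P\setminus\{\hat0\})$. In phases 1 and 2 together, the set $U_J$ costs at most $|J|+1$ and the set $P\setminus\{\hat0\}$ costs $k$. Hence on $\mathcal A$,
$$\rho_J\le\beta_J+O(\eta).$$

If $k=2$ and each packet is in only one place, then
$$\rho_1+\rho_2=\rho_\emptyset+\rho_{12}\le3+O(\eta),$$
whereas $\beta_1+\beta_2=4$.

If $k=3$, then even with copying,
$$\rho_\emptyset+\rho_{12}+\rho_{13}+\rho_{23}\le\rho_1+\rho_2+\rho_3+\rho_{123}\le9+O(\eta),$$
whereas $\beta_\emptyset+\beta_{12}+\beta_{13}+\beta_{23}=10$. To verify the first inequality, count each packet separately. A packet held in $W_\emptyset$ counts four times on each side. Any other packet is held in $0,1,2$ or $3$ of the classes $a_i$. It then counts $0,2,3,3$ times on the left and $0,2,3,4$ times on the right.

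In both cases, on $\mathcal A$ there is a set $J^*$ with
$$\rho_{J^*}\le\beta_{J^*}-\tfrac14+O(\eta).\tag{9}$$
Since $t_0+\alpha t\le t_1$, we can choose $J^*$ as a function of the first $t_1$ slots and the controller's private randomness.

**That scenario occurs with constant probability.** Let $\mathcal B_J$ be the event that the increments of $Y$ from time $t_1$ stay within $\eta\sqrt t/2$ of those of $\sqrt t\,g^J(\cdot/t)$, on all critical edges, until time $t$. Each $\mathcal B_J$ is independent of $(\mathcal A,J^*)$. The events $\mathcal A$ and $\mathcal B_J$ all have probability at least some fixed $p>0$. So with probability at least $p^2-o(1)$, (9) holds and $Y$ follows $g^{J^*}$.

In this scenario, $g_e^{J^*}$ is constant after $2\kappa$ for every $e\in\partial U_{J^*}$. At any time $\tau\in[t_0,t]$, the set $W_{J^*}$ therefore holds at most
$$C\tau+(\beta_{J^*}-\tfrac14+O(\eta))\sqrt t$$
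distinct packets. Since $d\in W_{J^*}$, it follows that
$$T\ge t-(\beta_{J^*}-\tfrac14+O(\eta))\sqrt t/C.$$
By (8), $T-T_n\ge(\frac14-O(\eta))\sqrt t/C$. This proves the lower bounds in (b) and (c), including the claim about foresight. ∎

## 5. The upper bounds in Theorem 2

Decompose $f$ into cycles and flow paths $\pi$ with rates $\lambda_\pi>0$, so that $\sum_\pi\lambda_\pi=C$. Choose integers $n_\pi$ summing to $n$ with $|n_\pi-n\lambda_\pi/C|\le1$.

Assign $n_\pi$ packets to path $\pi$. In each slot, let each edge $e$ independently serve the path $\pi\ni e$ with probability $\lambda_\pi/c_e$. Each path then behaves as a line network with success probabilities $\lambda_\pi$.

On a line, forwarding whenever possible is as fast as coding in every realization [1, Section III]. By Theorem 1, each path's completion time is within $O(\sqrt n)$ of $n/C$ in $L^1$. The same holds for the maximum over paths. Hence **all three advantages are $O(\sqrt n)$**.

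It remains to prove the two logarithmic bounds.

### 5.1. Turning an approximate plan into a protocol

Split the packets into a fixed number of types. Type $i$ has $n_i$ packets and is confined to a subgraph $G_i\ni s$ in which every vertex can reach $d$.

A *plan* consists of a stopping time $\zeta\le H$ and real cumulative flows $F_e^i(\tau)$ on $G_i$, for integers $0\le\tau\le\zeta$. These flows start at $0$, and their values at time $\tau$ are determined by the first $\tau$ slots. The planned stock $Q_v^i$ is $n_i\mathbf 1\{v=s\}$ plus inflow minus outflow at $v$.

From now on, $\Delta$ denotes the increment over an integer time interval, and $L$ denotes the length of that interval.

**Lemma 3.** Suppose that on $\mathcal G$ the following hold throughout $[0,\zeta]$, for a deterministic $\Lambda$ with $1\le\Lambda=O(\log n)$:

- (P1) $\Delta F_e^i\ge-\Lambda$;
- (P2) $\sum_i\Delta F_e^i\le\Delta N_e+\Lambda$;
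- (P3) $Q_v^i\ge-\Lambda$ for $v\ne d$, and $Q_d^i(\zeta)\ge n_i-\Lambda$.

Then some single-copy protocol that keeps type $i$ in $G_i$ has $\mathbb ET\le\mathbb E\zeta+O(\log n)$.

*Proof.* Place $\lceil K\Lambda\rceil$ imaginary packets of type $i$ at every vertex of $G_i$ except $d$. The controller moves them in its records like real packets. Physically, sending one means idling.

By time $\tau$, issue a total of
$$\bar F_e^i(\tau)=\Big\lfloor\max_{j\le\tau}F_e^i(j)\Big\rfloor$$
requests of type $i$ at edge $e$. In each slot, every edge with a pending request tries to send a packet of the requested type. Different edges use different packets, and a success clears the request. Stop at $\zeta$, or earlier if a vertex lacks a needed packet. Then deliver the remaining real packets one at a time within their subgraphs, in $O(1)$ expected time each.

Work on $\mathcal G$, up to the stop. By (P1), $|\bar F_e^i-F_e^i|\le\Lambda+1$. Suppose $e$ has pending requests at time $\tau$, and let $j<\tau$ be the last time it had none. It was busy in slots $j+2,\dots,\tau$. By (P2), its backlog is
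$$\sum_i\big(\bar F_e^i(\tau)-\bar F_e^i(j)\big)-\big(N_e(\tau)-N_e(j+1)\big)=O(\Lambda).$$

The actual flows are thus within $O(\Lambda)$ of the plan, with a constant independent of $K$. For large $K$, (P3) shows that every vertex of $G_i$ other than $d$ always holds at least $|E|$ packets of type $i$. So there is no early stop, and only $O(\Lambda)$ packets lie outside $d$ at time $\zeta$.

The final phase therefore takes expected time $O(\Lambda)+O(n)\,\mathbb P(\mathcal G^c)$. ∎

### 5.2. A stock problem on the poset

Let $P^\circ=P\setminus\{\hat0,\hat1\}$. The *input* is an adapted process $x(\tau)\in\mathbb R^P$ in discrete time, with $x(0)=0$.

A *policy* is a family of adapted nondecreasing processes $I_{ab}$ starting at $0$, indexed by $a\in P^\circ$ and $b\succ a$. Here $I_{ab}$ is the total amount that $a$ has drawn from $b$. The stocks are
$$q_a=x_a+\sum_{b\succ a}I_{ab}-\sum_{\hat0\prec b\prec a}I_{ba}\qquad(a\ne\hat0),$$
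and we require $q_a\ge0$ for all $a\in P^\circ$. The *loss* is $w=\sum_aI_{a\hat1}$, so that $q_{\hat1}=x_{\hat1}-w$. The *value* is the infimum of the expected final loss.

We use two instances:

- $\mu_t$ is the value for the input $X=\operatorname{div}Y$ over $t$ slots.
- $\gamma_m$ is the value for the input $x(j)=\operatorname{div}\big((\sigma_eB_e(j/m))_e\big)$, $0\le j\le m$, in its natural filtration.

Put $\xi_a=\sum_bI_{ba}-x_a$. Call a policy *lazy* if for all $a\in P^\circ$ and all $\tau$,
$$\sum_bI_{ab}(\tau)=\max_{j\le\tau}\xi_a(j).\tag{10}$$
Under a lazy policy, $a$ draws at time $\tau$ only if $q_a(\tau)=0$.

Every policy $I$ can be replaced by a lazy policy $I'\le I$. To see this, work upward through $P^\circ$. If $I'_{ba}\le I_{ba}$ for all lower $b$, then $\max_{j\le\tau}\xi'_a(j)\le\sum_bI_{ab}(\tau)$. So each new increment required by (10) can be divided among the $b\succ a$ while keeping $I'_{ab}\le I_{ab}$.

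Over any interval, the increment of (10) is at most the oscillation of $\xi_a$. By upward induction, a lazy policy with input $X$ satisfies
$$\Delta I_{ab},\ |\Delta q_a|=O(\omega(L))\quad\text{on }\mathcal G.\tag{11}$$
The same induction shows that its one-step increments are always $O(1)$.

**Lemma 4.** For a lazy policy with input $X$, put $D(\tau)=C\tau+q_{\hat1}(\tau)$. Let $\zeta$ be the first time that $D\ge n$, truncated at $H$. Then $t_n^{\rm ad}\le\mathbb E\zeta+O(\log n)$.

*Proof.* In each class of $P$ choose a representative that lies on a flow path, using $s$ for $\hat0$ and $d$ for $\hat1$. For a small fixed $\epsilon>0$ and $a\in P^\circ$, put
$$r_a=\big(q_a-\epsilon(n-D)\big)^+.$$
We return this excess stock to the source, so that the network is nearly empty at the end.

There is one packet type. The plan $F(\tau)$ is the sum of the following four flows, along fixed paths supplied by Lemma 1. Traversing an edge backward counts negatively.

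1. The flow $\tau f$.
2. For each critical $e$, the signed amount $Y_e(\tau)$, sent from the representative of $[e^-]$ to that of $[e^+]$, through $e$ and otherwise along free edges.
3. Each amount $I_{ab}(\tau)$, sent along a residual path from the representative of $b$ to that of $a$.
4. Each amount $r_a(\tau)$, sent along a residual path from the representative of $a$ to $s$.

The planned stock is $D$ at $d$. At the representative of $a\in P^\circ$ it is $\min(q_a,\epsilon(n-D))$. At every other vertex except $s$ it is zero. So the stock at $s$ is at least $(1-\epsilon|P^\circ|)(n-D)$. We have $n-D\ge-O(1)$ up to time $\zeta$, and $D(\zeta)\ge n$ on $\mathcal G$ by (11). This proves (P3).

By (11), the quantity $q_a-\epsilon(n-D)$ has increments $\epsilon CL+O(\omega(L))$ on $\mathcal G$. By (2),
$$-O(\log n)\le\Delta r_a\le2\epsilon CL+O(\log n).$$

If $f_e=0$, only flows 3 and 4 use $e$, and they use it forward. This gives (P1) for such edges.

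If $f_e=c_e$, flows 1 and 2 sum to $N_e$ on $e$, and flows 3 and 4 can use $e$ only backward. This gives (P2) for such edges.

The remaining cases are (P1) when $f_e>0$, and (P2) when $f_e<c_e$. For small enough $\epsilon$, both follow from (2) and
$$|\Delta F_e-f_eL|\le O(\epsilon)L+O(\log n),\qquad \Delta N_e\ge c_eL-\omega(L).$$
Now apply Lemma 3. ∎

### 5.3. Networks with no 2-fork

The elements above any $a\in P^\circ$ now form a chain. Call the least of them the *parent* of $a$. Use the lazy policy in which each element draws only from its parent. We claim that $D(t)\ge R(t)$ for every $t$.

Define up-sets backward in time, starting from $U_{t+1}=\{\hat1\}$. To obtain $U_\tau$ from $U_{\tau+1}$, repeatedly add any element that draws at time $\tau$ from a parent already in the set. Then $U_\tau\in\mathcal U$. The added elements have zero stock at time $\tau$, and no transfer at that time enters or leaves $U_\tau$. By (1),
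$$q(U_{\tau+1})(\tau)=q(U_\tau)(\tau)=q(U_\tau)(\tau-1)+\sum_{e\in\partial U_\tau}Z_e(\tau)-C.$$
Summing over $\tau$ and using (4) gives
$$D(t)=\sum_{\tau=1}^t\sum_{e\in\partial U_\tau}Z_e(\tau)\ge R(t).$$
Hence $\zeta\le T_n$, and Lemma 4 gives $A_n^{\rm ad}=O(\log n)$.

### 5.4. Networks whose minimum cuts are single edges

Every flow path now contains every critical edge. So $P$ is a chain $a_0\prec\dots\prec a_m$, with one critical edge $e_j$ from $a_{j-1}$ to $a_j$. Use the policy and stopping time of Section 5.3, and put
$$D_j(\tau)=C\tau+q(\{a_j,\dots,a_m\})(\tau)=N_{e_j}(\tau)-I_{a_{j-1}a_j}(\tau),$$
where the last term is absent for $j=1$. Then $D_1\ge\dots\ge D_m=D$ and $\Delta D_j\le\Delta N_{e_j}$. On $\mathcal G$ we also have $\Delta D_j=CL+O(\omega(L))$.

Take one type for each path $\pi$, with $n_\pi$ packets confined to $\pi$. For $e\in\pi$ set
$$F_e^\pi=(\lambda_\pi/C)\min(n,D_j),$$
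where $e_j$ is the last critical edge of $\pi$ up to and including $e$. If there is none, take $j=1$.

Condition (P1) follows from (2). On critical edges, (P2) follows from $\Delta D_j\le\Delta N_{e_j}$. On other edges it follows from (2) and $\sum_{\pi\ni e}\lambda_\pi\le f_e<c_e$. Condition (P3) holds because $F^\pi$ is nonincreasing along $\pi$, never exceeds $n\lambda_\pi/C$, and on $\mathcal G$ equals that value at time $\zeta$.

Lemma 3 gives a static protocol with $\mathbb ET\le\mathbb ET_n+O(\log n)$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

We use two properties of the value of the stock problem.

**Stability.** If $x$ and $x'$ are adapted to the same filtration, their values differ by at most $\sum_a\mathbb E\max_\tau|x_a(\tau)-x'_a(\tau)|$. To convert a policy for one input into a policy for the other, add the running maximum of $|x_a-x_a'|$ to $I_{a\hat1}$.

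**Extra information.** Enlarging the filtration does not change the value, provided the future increments of $x$ remain independent of the past. Indeed, take a lazy policy, which is integrable, and replace $I(\tau)$ by its conditional expectation given the whole path of $x$. This depends only on $x(0),\dots,x(\tau)$. It preserves the linear constraints and the expected loss.

**Step 1: $\mu_t/\sqrt t$ converges.** Fix $m$, and let $\tilde X$ be $X$ held constant between the times $\lfloor jt/m\rfloor$. Doob's $L^4$ inequality in each block gives
$$\mathbb E\max_{\tau\le t}\|X(\tau)-\tilde X(\tau)\|=O\big((m(t/m)^2)^{1/4}\big)=O(\sqrt t\,m^{-1/4}).$$

The problem with input $\tilde X$ is an $m$-stage problem with independent increments. By the central limit theorem and bounded second moments, these increments divided by $\sqrt t$ converge in $W_1$ to the increments defining $\gamma_m$. Couple them independently, block by block. The two properties above give
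$$\limsup_{t\to\infty}\big|\mu_t/\sqrt t-\gamma_m\big|=O(m^{-1/4}).$$
Since $m$ is arbitrary, $\gamma^{\rm ad}:=\lim\mu_t/\sqrt t$ exists and equals $\gamma_m+O(m^{-1/4})$.

For the remaining steps put $t_\pm=\lfloor n/C\pm n^{2/3}\rfloor$.

**Step 2: upper bound.** Take a lazy policy with $\mathbb Ew(t_+)\le\mu_{t_+}+1$, and continue it lazily until time $H$. On $\mathcal G$, (11) gives $\zeta\le t_+$. We always have $D(\zeta)\le n+O(1)$ and $w(H)=O(n)$. Optional stopping for the martingale $X_{\hat1}$ gives
$$C\,\mathbb E\zeta=\mathbb ED(\zeta)+\mathbb Ew(\zeta)\le n+\mu_{t_+}+O(1).$$
By Lemma 4, $t_n^{\rm ad}\le(n+\mu_{t_+})/C+O(\log n)$.

**Step 3: lower bound.** Take a single-copy protocol with $\mathbb ET<\infty$, and let it idle after time $T$. Assign each packet to the last class of $P$ that it has visited.

Record every success of a critical edge $e$ as moving one unit from $[e^-]$ to $[e^+]$. If the success is unused, cancel this move by a downward transfer. Every other change of assignment is also a downward transfer, since a noncritical edge has $e^+\preceq e^-$.

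By (1), $\operatorname{div}c=C(\mathbf 1_{\hat1}-\mathbf 1_{\hat0})$. So the recorded successes contribute $X_a$ at each $a\in P^\circ$, and $C\tau+X_{\hat1}$ at $\hat1$. Omitting the transfers to $\hat0$ only raises the other stocks.

We thus obtain a policy for the input $X$ in which $C\tau+X_{\hat1}(\tau)-w(\tau)$ is at least the number of packets delivered. Wald's identity gives
$$C\,\mathbb ET\ge n+\mathbb Ew(T).$$
On $\mathcal G$ we have $T\ge T_n>t_-$, and we always have $w(t_-)=O(n)$. Hence $\mathbb Ew(T)\ge\mu_{t_-}-o(1)$.

Both $\mu_{t_+}$ and $\mu_{t_-}$ equal $(\gamma^{\rm ad}+o(1))\sqrt{n/C}$, which proves the theorem. ∎

## 7. Exact constants for parallel paths

Consider the parallel-path networks of [1, Theorems 2 and 3], with independent links. Suppose the least success probability on path $i$ is $c_i$, attained by $m_i$ links, and put $\sigma_i^2=c_i(1-c_i)$. Let $\Xi_i$ be independent, each distributed as the largest eigenvalue of an $m_i\times m_i$ GUE matrix with unit-variance entries.

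**Corollary 4.** With $t=n/C$,
$$\mathbb ET_n=t+\frac{\sqrt t}{C}\sum_i\sigma_i\,\mathbb E\Xi_i+O(\log n),$$
and $t_n^{\rm ad}$ has the same expansion. For static routing,
$$t_n^{\rm st}=t+\sqrt t\,\min_{\sum_i y_i=0}\mathbb E\max_i\frac{y_i+\sigma_i\Xi_i}{c_i}+O(\log n).$$

*Proof.* The poset consists of chains joined at their ends, so $\Gamma$ is a sum of independent terms, one for each path. By [3, 4],
$$\max_{0=\theta_0\le\dots\le\theta_m=1}\sum_{j=1}^m\big(B_j(\theta_j)-B_j(\theta_{j-1})\big)$$
has the law of the largest eigenvalue of an $m\times m$ GUE matrix. Theorems 1 and 2(b) now give the first two claims.

For static routing, allocate $c_it+y_i\sqrt t$ packets to path $i$. That path needs expected time at least $t+y_i\sqrt t/c_i$. Since $t_n^{\rm st}=t+O(\sqrt n)$ and $\sum_iy_i=0$, only bounded $y$ need be considered.

By Theorem 1, the completion time of path $i$ is then within $O(\log n)$ in $W_1$ of $t+\sqrt t\,(y_i+\sigma_i\Xi_i)/c_i$. The paths are independent, so we may take the maximum and optimize over $y$. Rounding the allocation costs $O(1)$. ∎

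The proportional split $y=0$ used in [1] is not always optimal at this order. For two parallel links with $c_1\ne c_2$, the derivative of the objective at $y=0$ in the direction $(1,-1)$ is $(1/c_1-1/c_2)/2\ne0$.
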